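\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prob}{\operatorname{\mathbf{Pr}}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\MR}{\operatorname{MR}}
\newcommand{\rev}{\operatorname{rev}}

\title{The Marginal Revenue Theorem by Sorting Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alaei, Fu, Haghpanah, and Hartline extended marginal revenue
maximization to agents with multi-dimensional and non-linear
preferences. They proved that it can be implemented in every service
constrained environment, that it is an $\alpha$ approximation when the
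agents are $\alpha$-approximately revenue linear, and that for
revenue-linear agents it is optimal, deterministic, and dominant
strategy incentive compatible.

We derive all of these conclusions from one observation. If each member
of a convex family of linear inequalities can be satisfied by sorting an
agent's types, then a single randomized ranking satisfies the whole
family. One application of this fact implements the mechanism. A second
produces virtual values, which give approximation and optimality. The
proof needs no resampling procedure and no second derivatives, and it
treats discrete and continuous type spaces together.
\end{abstract}

\section{Introduction}

A seller whose buyers have single-dimensional linear preferences can
rank each buyer's types by value, attach a marginal revenue to each
rank, and serve the buyers whose marginal revenues add up to the most.
This is how \citet{BR89} read the optimal auction of \citet{M81}. With
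richer preferences the first step is already in doubt. One buyer of a
car may like only red while another is mildly fond of every color, and
nothing in their values says which of them is stronger.

\citet{AFHH13}, henceforth AFHH, showed that the recipe nevertheless
extends. Their theorem applies whenever the seller is restricted in whom
she serves but is free to choose how. This paper gives a simpler proof
of it.

\paragraph{Approach.}
Following AFHH, associate with each agent a \emph{revenue curve} $R$,
where $R(\theta)$ is the most revenue that can be raised from her alone
while serving her with ex ante probability $\theta$. The mechanisms of
interest have the following shape.

\begin{definition}[AFHH]\label{d:steps}
A mechanism has the \emph{four-step form} if it proceeds as follows.
\begin{enumerate}
\item Turn each report $t_i$ into a quantile $q_i\in[0,1]$, possibly at random.
\item Give agent $i$ the weight $R_i'(q_i)$.
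\item Serve a feasible set of greatest total weight.
\item Fill in the payments and other details of each agent's outcome.
\end{enumerate}
\end{definition}

The difficulty is Step~1. What we need from it can be written as a
family of inequalities that are linear in the joint distribution of type
and quantile. Each inequality on its own is met by sorting the types in
an obvious order. Although different inequalities call for different
orders, a separating hyperplane shows that one randomized order meets
them all.

\paragraph{Results.}
Theorem~\ref{t:main} collects the three-part main result of AFHH:
implementation, approximation, and optimality under revenue linearity.
It includes their structural conclusions, namely orderability of types,
deterministic service, and dominant strategies. Their numerical bounds
for unit-demand agents, matroids, and downward-closed environments are
separate estimates, which we do not revisit.

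The original proof has two independent technical parts. For
implementation, AFHH compare cumulative allocation rules and build a
sequence of resampling intervals from tangent lines, by induction over a
discrete type space. For revenue-linear agents, they integrate by parts
against $R''$ to show that certain allocation constraints bind, and then
argue by contradiction that the sets of served types are nested. Here
the first part becomes Lemma~\ref{l:implement}, and the second becomes
Lemma~\ref{l:virtual} followed by the single chain of
inequalities~\eqref{e:chain}. Lemmas~\ref{l:implement}
and~\ref{l:virtual} are the same short argument with different inputs.
No result of AFHH and no theorem on majorization is assumed. The price is
computational: in the discrete case our map from types to quantiles
solves a linear program, whereas their resampling procedure runs in
linear time.

The model, the mechanism, the conditioning in Step~4, and the treatment
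of monotone pricings in Section~\ref{s:monotone} are due to AFHH; see
\citet[Chapter~8]{H16} for a textbook account of the area. Our tools are
classical. Lemma~\ref{l:top} is the bathtub principle
\citep[Theorem~1.14]{LL01}, and Lemma~\ref{l:one} is a minimax theorem
\citep[cf.][]{F53}. Lemma~\ref{l:implement} is a version of the theorem
of \citet{HLP29}; proving such statements by separation goes back to
\citet{R52} and \citet{S65}, and related convexity arguments underlie the
study of reduced-form auctions \citep{B91,AFHHM12,CDW12}. Virtual values
that bound the revenue of every mechanism from above appear in
\citet{HH14} and \citet{CDW16}. What we add is that the same minimax step
extracts such virtual values from approximate revenue linearity, so that
one lemma carries the whole theorem. A different simplification is due to
\citet{FHL}, who replace optimal single-agent mechanisms by per-unit
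prices and assume that demand falls with price. They obtain a simpler
auction with a different guarantee.

\paragraph{Organization.}
Section~\ref{s:warmup} proves two facts about rankings.
Section~\ref{s:model} sets up the model and states the theorem.
Section~\ref{s:implementation} implements the mechanism, and
Section~\ref{s:approx} bounds its revenue and treats revenue-linear
agents. Section~\ref{s:ext} comments on suboptimal pricings and on
computation.

\section{Warmup: Sorting Types}\label{s:warmup}

Incentives play no role in this section. A type $t$ is drawn from a
distribution $F$ on a Borel subset of a complete separable metric space,
such as a finite set or a region of $\mathbb R^m$. Throughout the paper
all maps are measurable, and identities between random variables hold
almost surely.

\begin{definition}
A \emph{quantile map} is a randomized map from $t$ to $q\in[0,1]$ under
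which $q$ is uniformly distributed. We identify it with the joint
distribution of $(t,q)$. For a real function $a$ of the type,
\emph{sorting by $a$} is the quantile map that draws $q$ uniformly
between $\Prob_{t'\sim F}[a(t')>a(t)]$ and $\Prob_{t'\sim F}[a(t')\ge a(t)]$.
\end{definition}

Under sorting by $a$ we have $a(t)=A(q)$ for a non-increasing function
$A$, the decreasing rearrangement of $a$. For example, sorting a
single-dimensional agent by value gives her usual quantile, and $A$ is
her inverse demand curve.

The first fact says that a fixed amount of service is best spent on the
lowest quantiles.

\begin{lemma}\label{l:top}
Let $h$ be non-increasing and integrable on $(0,1)$, let $q$ be uniform,
and let $z\in[0,1]$ be a random variable with mean $\theta$, arbitrarily
correlated with $q$. Then
\[
\E[h(q)\,z]\le \E[h(q)\,\ind{q\le\theta}]=\int_0^\theta h .
\]
If equality holds and $\theta$ is not interior to an interval on which
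$h$ is constant, then $z=\ind{q\le\theta}$.
\end{lemma}

\begin{proof}
The cases $\theta\in\{0,1\}$ are trivial. Otherwise, as
$\ind{q\le\theta}-z$ has mean zero, the right side minus the left is
\[
\E\big[(h(q)-h(\theta))\,(\ind{q\le\theta}-z)\big].
\]
Both factors are non-negative for $q\le\theta$ and non-positive for
$q>\theta$, which gives the inequality. If $h$ is not constant around
$\theta$, the first factor is nonzero on one entire side of $\theta$, so
equality makes the second vanish there. On the other side the second
factor then has one sign and integrates to zero, so it vanishes too.
\end{proof}

The second fact replaces many rankings by one.

\begin{lemma}\label{l:one}
Let $h$ be integrable on $(0,1)$, and let $\mathcal A$ be a convex set of
pairs $(a,c)$, with $a$ a bounded function of the type and $c$ a real
number. If for each $(a,c)\in\mathcal A$ some quantile map satisfies
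\[
\E[h(q)\,a(t)]\ge c,
\]
then one quantile map satisfies this inequality for all $(a,c)\in\mathcal A$.
\end{lemma}

\begin{proof}
The quantile maps form a convex set on which each $\E[h(q)a(t)]$ is
linear. In the weak topology the set is compact and these functions are
continuous.\footnote{Both facts are standard consequences of the
marginals being fixed. The set is closed and uniformly tight, and a
uniformly tight family of distributions is relatively compact
(Prokhorov's theorem). For bounded continuous $\tilde h$ and $\tilde a$,
continuity of $\E[\tilde h(q)\tilde a(t)]$ is the definition of the
topology. Such functions are dense in $L^1$, and the error of
substituting them is at most
$\|a\|_\infty\|h-\tilde h\|_1+\|\tilde h\|_\infty\|a-\tilde a\|_1$
for every quantile map.}
It therefore suffices to satisfy finitely many pairs
$(a_1,c_1),\dots,(a_k,c_k)$. The vectors
$(\E[h(q)a_j(t)]-c_j)_{j\le k}$ form a compact convex subset of
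$\mathbb R^k$. If this subset misses the non-negative orthant, a strictly
separating hyperplane gives weights $\lambda_j\ge0$, summing to one,
such that every quantile map violates the pair
$\sum_j\lambda_j(a_j,c_j)$. That pair lies in $\mathcal A$, a
contradiction.
\end{proof}

\section{General Preferences}\label{s:model}

\paragraph{Service constrained environments.}
There are $n$ agents with independent types. Each outcome for an agent
specifies a payment and counts either as service or as non-service.
Agents maximize expected utility, and utility is an arbitrary function of
type and outcome. An arbitrary nonempty family of sets of agents is
declared feasible, and a mechanism is \emph{feasible} if the set it
serves lies in this family with probability one. We drop the index $i$
when discussing one agent.

A \emph{lottery pricing} $w$ assigns to each type a distribution over
outcomes, so that every type has non-negative utility for her own
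assignment and weakly prefers it to all the others. Write $x_w(t)$ for
the probability that type $t$ is served and $\rev(w)$ for the expected
payment, assumed finite. A mixture of lottery pricings is a lottery
pricing, and $x_w$ and $\rev(w)$ are linear in $w$. A mechanism is
Bayesian incentive compatible (BIC) and interim individually rational
(IIR) exactly when each agent's interim outcome rule is a lottery
pricing. It is dominant strategy incentive compatible (DSIC) if she faces
a lottery pricing whatever the others report.

\paragraph{Revenue curves.}
For $\theta\in[0,1]$, the \emph{ex ante pricing} $w^\theta$ maximizes
revenue subject to $\E[x_w(t)]=\theta$. Its service probabilities are
$x^\theta(t)$ and its revenue is $R(\theta)$. By mixing, $R$ is concave;
let $R'$ be its right derivative on $(0,1)$. As in AFHH, the ex ante
pricings are assumed to exist and $R(\theta)=\int_0^\theta R'$, that is,
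$R$ is continuous and $R(0)=0$. The ex ante pricings are \emph{monotone}
if $x^\theta(t)$ is non-decreasing in $\theta$ for each $t$. Call
$\theta$ \emph{ironed} if it is interior to an interval on which $R'$ is
constant.

\paragraph{Revenue linearity.}
An \emph{allocation constraint} is a non-increasing function
$y:[0,1]\to[0,1]$. Its \emph{threshold} is the random variable
$\theta(s)$, the length of $\{q:y(q)>s\}$, with $s$ uniform on $[0,1]$.
Since $y(q)=\Prob_s[q\le\theta(s)]$ for almost every $q$, the
\emph{marginal revenue} of $y$ satisfies
\begin{equation}\label{e:mr}
\MR[y]:=\int_0^1R'(q)\,y(q)\,dq=\E_s[R(\theta(s))].
\end{equation}
The \emph{allocation rule} $y_w$ of a lottery pricing is the decreasing
rearrangement of $x_w$. It is \emph{weaker} than $y$ if
$\int_0^r y_w\le\int_0^r y$ for all $r$, with equality at $r=1$. Let
$\Rev[y]$ be the supremum of $\rev(w)$ over pricings whose allocation
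rule is weaker than $y$.

\begin{definition}
An agent is \emph{revenue linear} if
$\Rev[y+\tilde y]=\Rev[y]+\Rev[\tilde y]$ whenever $y$, $\tilde y$, and
$y+\tilde y$ are allocation constraints. She is
\emph{$\alpha$-approximately revenue linear} if
$\Rev[y]\le\alpha\MR[y]$ for every $y$. She is \emph{orderable} if her
types have an ordering, with ties, such that every $\Rev[y]$ is attained
greedily: each class of tied types is served with the average of $y$
over the quantiles that the class occupies.
\end{definition}

\paragraph{Marginal revenue mechanisms.}
Let $q_1,\dots,q_n$ be independent and uniform. Let $S$ be the feasible
set that maximizes $\sum_{i\in S}R_i'(q_i)$, with ties broken by a fixed
order on sets. The expected value $M$ of this maximum is the
\emph{optimal marginal revenue}. The best set with $i$ and the best set
without $i$ do not depend on $q_i$. Hence there is a \emph{critical
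quantile} $\theta_i$, a function of the other agents' weights, such that
$i\in S$ when $q_i<\theta_i$ and $i\notin S$ when $q_i>\theta_i$. It
follows that
\[
M=\sum\nolimits_i\E[R_i'(q_i)\,\ind{q_i\le\theta_i}]=\sum\nolimits_i\E[R_i(\theta_i)].
\]

\begin{definition}
A \emph{marginal revenue mechanism} is one in which the interim outcome
rule of each agent $i$ is the mixture
$\bar w_i=\E_{\theta_i}[w_i^{\theta_i}]$.
\end{definition}

Any such mechanism is BIC and IIR and earns $M$. The questions are
whether a feasible one exists and how good $M$ is. Below, \emph{context
free} means independent of the other agents and of the feasibility
constraint.

\begin{theorem}[AFHH]\label{t:main}
The following hold in every service constrained environment.
\begin{enumerate}
\item[(a)] There is a feasible marginal revenue mechanism of the
four-step form.
\item[(b)] If the ex ante pricings are monotone, it can be chosen to be
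DSIC, with context-free quantile maps.
\item[(c)] If all agents are $\alpha$-approximately revenue linear, no
feasible BIC and IIR mechanism earns more than $\alpha M$.
\item[(d)] If all agents are revenue linear, then they are orderable and
the marginal revenue mechanism is optimal. It can be chosen to be DSIC
and to select the served set deterministically, with each agent's weight
a deterministic, context-free function of her type.
\end{enumerate}
\end{theorem}

\section{Implementation}\label{s:implementation}

Step~4 is handled by conditioning. Suppose that an agent should receive a
given distribution over outcomes, and that Step~3 selects her with
exactly the probability that this distribution serves her. Draw her
outcome from the distribution conditioned on service if she is selected,
and on non-service if she is not. She then receives the intended
distribution, and the served set is $S$.\footnote{The two probabilities
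will agree almost surely. Where they differ, skip the conditioning. The
incentive constraints then hold for every type, and feasibility holds
with probability one. With finitely many types, each of positive
probability, there are no exceptional reports.} It remains to make the
probabilities match.

\subsection{General ex ante pricings}

An agent with critical quantile $\theta$ should be served with
probability $\bar x(t)=\E_\theta[x^\theta(t)]$, while Step~3 selects
quantile $q$ with probability $y(q)=\Prob_\theta[q\le\theta]$. Part~(a)
follows from the next lemma.

\begin{lemma}\label{l:implement}
For any distribution of $\theta$, some quantile map has
$\E[y(q)\mid t]=\bar x(t)$.
\end{lemma}

\begin{proof}
Fix a bounded function $a$ and sort by it, so that $a(t)=A(q)$. For each
$\theta$, Lemma~\ref{l:top} with $h=A$ gives
$\E[a(t)\,x^\theta(t)]\le\E[a(t)\,\ind{q\le\theta}]$. Averaging over
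$\theta$,
\[
\E[a(t)\,\bar x(t)]\le\E[a(t)\,y(q)].
\]
The pairs $(a,\E[a(t)\bar x(t)])$ form a convex set, so by
Lemma~\ref{l:one} with $h=y$ one quantile map satisfies this inequality
for all $a$. For $a(t)=\bar x(t)-\E[y(q)\mid t]$ it reads
$\E[a(t)^2]\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
In Step~1, apply the map of Lemma~\ref{l:implement} for $\theta_i$ to
each agent $i$, independently. The other agents' quantiles are
independent and uniform, so report $t_i$ is selected with probability
$\E[y_i(q_i)\mid t_i]=\bar x_i(t_i)$. In Step~4, condition
$\bar w_i(t_i)$.
\end{proof}

\subsection{Monotone ex ante pricings}\label{s:monotone}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Let $G_t(\theta)=\lim_{r\downarrow\theta}x^r(t)$ for $\theta<1$ and
$G_t(1)=1$, and draw $q$ from the distribution function $G_t$. As
$\E[G_t(\theta)]=\theta$, this is a quantile map. For each $\theta$ we
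have $G_t(\theta)=x^\theta(t)$, since the first is at least the second
and their means agree. Thus, given the other quantiles, agent $i$ is
selected with probability $x_i^{\theta_i}(t_i)$, and in Step~4 we may
condition $w_i^{\theta_i}(t_i)$. She faces an ex ante pricing chosen by
the others, so the mechanism is DSIC and her interim outcome rule is
$\bar w_i$.
\end{proof}

\section{Approximation and Optimality}\label{s:approx}

\subsection{Approximately revenue-linear agents}

Approximate revenue linearity bounds the revenue of each pricing by
marginal revenue in that pricing's own order of the types. In fact one
randomized order serves for every pricing.

\begin{lemma}\label{l:virtual}
An $\alpha$-approximately revenue-linear agent has a quantile map under
which every lottery pricing $w$ satisfies
$\rev(w)\le\alpha\,\E[R'(q)\,x_w(t)]$.
\end{lemma}

\begin{proof}
Fix $w$ and sort by $x_w$, so that $x_w(t)=y_w(q)$. Then
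\[
\rev(w)\le\Rev[y_w]\le\alpha\MR[y_w]=\alpha\,\E[R'(q)\,x_w(t)].
\]
The pairs $(\alpha x_w,\rev(w))$ form a convex set, so
Lemma~\ref{l:one} applies with $h=R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
Take a feasible BIC and IIR mechanism, with interim outcome rules $w_i$
and served set $S^*$. Draw each $q_i$ from $t_i$ by the map of
Lemma~\ref{l:virtual}, using fresh randomness. These quantiles are
independent and uniform, so
\[
\sum\nolimits_i\rev(w_i)
\le\alpha\sum\nolimits_i\E[R_i'(q_i)\,x_{w_i}(t_i)]
=\alpha\,\E\Big[\sum\nolimits_{i\in S^*}R_i'(q_i)\Big]\le\alpha M.\qedhere
\]
\end{proof}

\subsection{Revenue-linear agents}

Part~(d) is the equality case of the preceding bound. We first check that
the two notions of linearity are consistent.

\begin{lemma}\label{l:additive}
A revenue-linear agent is $1$-approximately revenue linear.
\end{lemma}

\begin{proof}
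Cut a constraint $y$ into $N$ horizontal slices and rescale them, setting
$y^{(k)}=\min\{1,\max\{0,Ny-k+1\}\}$ for $k=1,\dots,N$. Then
$y=\frac1N\sum_k y^{(k)}$. A pricing weaker than $y^{(k)}$ serves with ex
ante probability $\int_0^1y^{(k)}$, so linearity gives
\[
\Rev[y]=\frac1N\sum\nolimits_k\Rev[y^{(k)}]
\le\frac1N\sum\nolimits_kR\Big(\int_0^1y^{(k)}\Big).
\]
Now $\int_0^1y^{(k)}$ is the average of the threshold $\theta(s)$ over
$s\in[\frac{k-1}N,\frac kN]$. As $\theta(\cdot)$ is monotone and $R$ is
continuous, the right side tends to $\E_s[R(\theta(s))]$, which is
$\MR[y]$ by~\eqref{e:mr}.
\end{proof}

\begin{lemma}\label{l:order}
A revenue-linear agent has a function $\phi$ of her type such that, under
sorting by $\phi$, we have $\phi(t)=R'(q)$, and
$x^\theta(t)=\ind{q\le\theta}$ for every $\theta$ that is not ironed.
\end{lemma}

\begin{proof}
Let $q^\circ$ be the quantile given by Lemma~\ref{l:virtual} with
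$\alpha=1$, and put $\phi(t)=\E[R'(q^\circ)\mid t]$. Let $q$ sort by
$\phi$, so that $\phi(t)=\Phi(q)$ with $\Phi$ non-increasing. Fix
$\theta$ and let $z(t)=\Prob[q\le\theta\mid t]$, which has mean $\theta$.
Then
\begin{equation}\label{e:chain}
R(\theta)\le\E[\phi(t)\,x^\theta(t)]\le\int_0^\theta\Phi
=\E[\phi(t)\,z(t)]=\E[R'(q^\circ)\,z(t)]\le R(\theta).
\end{equation}
The first inequality is Lemma~\ref{l:virtual} for $w^\theta$. The other
two are Lemma~\ref{l:top}, with $h=\Phi$ and $h=R'$. So equality holds
throughout. Since $\int_0^\theta\Phi=R(\theta)$ for all $\theta$, we have
$\Phi=R'$ almost everywhere. The equality case of Lemma~\ref{l:top},
applied to the second inequality, gives the claim about $x^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(d)]
Optimality follows from parts (a) and (c) and Lemma~\ref{l:additive}.

For the form of the mechanism, sort each agent by $\phi_i$ in Step~1.
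Her weight is then $\phi_i(t_i)$, so the reports determine $S$, and the
other agents' reports determine $\theta_i$. Offer agent $i$ the pricing
$w_i^{\theta_i}$. This is a DSIC marginal revenue mechanism. Because $S$
depends on $q_i$ only through $R_i'(q_i)$, the critical quantile
$\theta_i$ is never ironed. By Lemma~\ref{l:order}, agent $i$ is served
exactly when $q_i\le\theta_i$, so the served set is $S$.

For orderability, order the types by $\phi$. The classes that have
positive probability occupy the maximal intervals on which $R'$ is
constant. Given a constraint $y$, average it over each of these intervals
to obtain $\bar y$, the greedy rule. It is weaker than $y$, it has
$\MR[\bar y]=\MR[y]$, and its threshold $\theta$ is almost surely not
ironed. By Lemma~\ref{l:order}, the mixture $\E_\theta[w^\theta]$ serves
type $t$ with probability $\bar y(q)$. By~\eqref{e:mr} it earns $\MR[y]$,
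which is at least $\Rev[y]$ by Lemma~\ref{l:additive}. Hence the greedy
rule is optimal.
\end{proof}

\section{Extensions}\label{s:ext}

\paragraph{Suboptimal pricings.}
The proofs of parts (a)--(c) never use the optimality of $w^\theta$. They
apply to any family of lottery pricings with $\E[x^\theta(t)]=\theta$
whose revenue is a continuous concave function vanishing at zero, with
$\MR$ and $M$ computed from that function. This covers the pseudo
marginal revenue mechanisms of AFHH.

\paragraph{Computation.}
Suppose that an agent has $m$ types and that the function $y$ in
Lemma~\ref{l:implement} takes values $c_1,\dots,c_k$ on intervals
$I_1,\dots,I_k$, as happens when her revenue curve has $k$ linear pieces.
The lemma says that the system
\[
p_{tj}\ge0,\qquad
\sum\nolimits_jp_{tj}=1,\qquad
\sum\nolimits_tF(\{t\})\,p_{tj}=|I_j|,\qquad
\sum\nolimits_jp_{tj}\,c_j=\bar x(t)
\]
in $mk$ variables has a solution, which linear programming finds in
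polynomial time. Step~1 then sends type $t$ to a uniform point of $I_j$
with probability $p_{tj}$.

\begin{thebibliography}{99}

\bibitem[Alaei et~al.(2013)]{AFHH13}
S.~Alaei, H.~Fu, N.~Haghpanah, and J.~Hartline (2013).
The simple economics of approximately optimal auctions.
In \emph{FOCS}. arXiv:1206.3541.

\bibitem[Alaei et~al.(2012)]{AFHHM12}
S.~Alaei, H.~Fu, N.~Haghpanah, J.~Hartline, and A.~Malekian (2012).
Bayesian optimal auctions via multi- to single-agent reduction.
In \emph{EC}. arXiv:1203.5099.

\bibitem[Border(1991)]{B91}
K.~Border (1991).
Implementation of reduced form auctions: A geometric approach.
\emph{Econometrica}, 59:1175--1187.

\bibitem[Bulow and Roberts(1989)]{BR89}
J.~Bulow and J.~Roberts (1989).
The simple economics of optimal auctions.
\emph{Journal of Political Economy}, 97:1060--1090.

\bibitem[Cai et~al.(2012)]{CDW12}
Y.~Cai, C.~Daskalakis, and S.~M. Weinberg (2012).
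An algorithmic characterization of multi-dimensional mechanisms.
In \emph{STOC}.

\bibitem[Cai et~al.(2016)]{CDW16}
Y.~Cai, N.~Devanur, and S.~M. Weinberg (2016).
A duality based unified approach to Bayesian mechanism design.
In \emph{STOC}.

\bibitem[Fan(1953)]{F53}
K.~Fan (1953).
Minimax theorems.
\emph{Proceedings of the National Academy of Sciences}, 39:42--47.

\bibitem[Feng et~al.(2020)]{FHL}
Y.~Feng, J.~Hartline, and Y.~Li (2020, since revised).
Selling to non-linear agents: A demand-based auction.
arXiv:2003.00545. Incorporates ``Simple mechanisms for non-linear
agents,'' \emph{SODA} 2023.

\bibitem[Haghpanah and Hartline(2014)]{HH14}
N.~Haghpanah and J.~Hartline (2014).
Multi-dimensional virtual values and second-degree price discrimination.
arXiv:1404.1341.

\bibitem[Hardy et~al.(1929)]{HLP29}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya (1929).
Some simple inequalities satisfied by convex functions.
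\emph{Messenger of Mathematics}, 58:145--152.

\bibitem[Hartline(2016)]{H16}
J.~Hartline (2016).
\emph{Mechanism Design and Approximation}. Book manuscript.

\bibitem[Lieb and Loss(2001)]{LL01}
E.~Lieb and M.~Loss (2001).
\emph{Analysis}, second edition. American Mathematical Society.

\bibitem[Myerson(1981)]{M81}
R.~Myerson (1981).
Optimal auction design.
\emph{Mathematics of Operations Research}, 6:58--73.

\bibitem[Rado(1952)]{R52}
R.~Rado (1952).
An inequality.
\emph{Journal of the London Mathematical Society}, 27:1--6.

\bibitem[Strassen(1965)]{S65}
V.~Strassen (1965).
The existence of probability measures with given marginals.
\emph{Annals of Mathematical Statistics}, 36:423--439.

\end{thebibliography}

\end{document}
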